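# Van Hove Singularities and Momentum Structure in Eliashberg Theory: A Controlled Reduction to the Fermi Surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Radtke, Levin, Schüttler and Norman found numerically that a van Hove singularity has only a mild effect on $T_c$ once the Eliashberg equations are solved over the whole Brillouin zone. We replace this observation by theorems with two-sided error bounds. For phonon-mediated pairing in any band that is metallic at the Fermi level, the exact equations reduce to Fermi-surface-restricted ones with a lifetime-broadened spectral weight. The relative error is $O(\Omega^2/T_c^2)$, where $\Omega$ is the highest boson frequency, uniformly in the band structure. For a local interaction the error carries a further factor that is small at a logarithmic singularity, so the reduction is also controlled at intermediate coupling. It follows that the Allen–Dynes law, with its exact constant 0.1827, extends to singular densities of states and momentum-dependent interactions. For local interactions we determine the highest $T_c$ over all fillings, asymptotically, for every density of states. For spin fluctuations we find the limit of the $d$-wave problem at the square-lattice van Hove filling.

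## I. INTRODUCTION

The standard Eliashberg theory assumes a constant density of states and keeps the pairing potential only on the Fermi surface. Both assumptions are doubtful near a van Hove singularity. Radtke *et al.* [1] tested them by solving the unrestricted equations for tight-binding bands, with Einstein phonons and with spin fluctuations. They found that the van Hove spike in $T_c$ becomes a broad maximum, and that momentum structure away from the Fermi surface is the smaller effect.

Eliashberg equations with an energy-dependent density of states were developed for the A15 compounds [2]. Pickett stressed that $T_c$ senses only an average of the density of states, and Penn and Cohen studied the broadening of a logarithmic peak in BCS theory [3]. Later numerical work covered extended singularities [4] and flat bands, where $T_c$ was found to grow as the 0.2 power of the coupling [5]. The review [6] describes Mahan's observation that the singularity enters mainly through a divergent coupling constant, which must somehow be cut off. These works do not bound the error of replacing the true density of states by a broadened value.

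Rigorous results are available when the density of states is constant. Allen and Dynes [7] found $T_c\simeq0.18\sqrt{\lambda\langle\omega^2\rangle}$ at strong coupling. Kiessling, Altshuler and Yuzbashyan [8] proved this limit and identified the constant. Kondratev and Rens [9] recently proved that it gives an upper bound at every coupling. These theorems concern the isotropic, constant-density-of-states model, so they do not address the question of Ref. [1].

Here we treat the unrestricted equations. Theorem 1 bounds their difference from a Fermi-surface theory. Theorems 2 and 3 give $T_c$ at strong coupling and its maximum over fillings. Theorem 4 treats spin fluctuations.

Two older ideas enter the proofs. Static scattering drops out of the isotropic $s$-wave gap equation [10]. The self-consistent Born equation is stable away from spectral edges [11], and Lemma 2 is a finite-temperature Eliashberg version of that fact.

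As in Ref. [1], the boson propagator is given, and vertex corrections and Coulomb repulsion are omitted. Our statements concern these equations, and we make no claim about Migdal's theorem.

## II. THEORY

### A. The Eliashberg Equations

We set $\hbar=k_B=1$. An unmarked integral is a Brillouin-zone average, and a prime denotes the argument $k'$. Put $\hat\omega_n=2n+1$ and

$$G(k,i\omega_n)=\frac{\gamma_n(k)}{i\pi T},\qquad \zeta_n=\frac1{\gamma_n},\qquad w_n=\operatorname{Re}\zeta_n,\qquad r_n=\operatorname{Re}\gamma_n=w_n|\gamma_n|^2 .$$

Let $v_j$ be the integral operator with kernel $V(k,k';2\pi Tj)/\pi^2T$, where $V$ is the pairing potential. The exact normal-state and linearized gap equations are

$$\zeta_n=\hat\omega_n+i\,\frac{\epsilon_k-\mu}{\pi T}+\sum_{m\in\mathbb Z}v_{n-m}\gamma_m,\qquad \Phi_n=\pm\sum_{m\in\mathbb Z}v_{n-m}|\gamma_m|^2\Phi_m .\tag{1}$$

The upper sign is for phonons and the lower for singlet pairing by spin fluctuations.

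A *normal state* is a solution of the first equation with a spectral representation $\gamma_n(k)=\int A_k(de)/(\hat\omega_n+ie)$, where $A_k$ is a probability measure. We do not assume that it is unique. It is *unstable* if the gap operator has an eigenvalue at least 1, and at a *transition* if the top eigenvalue equals 1.

From now on $n,m\ge0$ unless stated otherwise. The spectral representation gives, at each $k$,

$$\hat\omega_nr_n\le1\text{ is nondecreasing},\qquad r_n/\hat\omega_n\text{ is nonincreasing},\qquad |\gamma_{j+1}-\gamma_j|\le2r_0\quad(j\in\mathbb Z).\tag{2}$$

With $K_{nm}=v_{n-m}+v_{n+m+1}$ and $S_{nm}=v_{n-m}-v_{n+m+1}$, we have

$$w_n=\hat\omega_n+\sum_mS_{nm}r_m .\tag{3}$$

### B. Model Interactions

We take

$$V(k,k';\nu)=\int_0^\Omega B(k,k';d\omega)\,\frac{\omega^2}{\omega^2+\nu^2},$$

with $B\ge0$ symmetric in $k,k'$. For some $U>0$ and $R\ge1$ we assume

$$V(k,k';0)\le U,\qquad I(k,k'):=\int\omega^2B(k,k';d\omega)\ge U\Omega^2/R .$$

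The interaction is *local* if $B$ is independent of momentum. In that case we take $U=V(0)$ and $\langle\omega^2\rangle=I/U$. Einstein phonons have $R=1$.

Define

$$x=\Big(\frac{\Omega}{2\pi T}\Big)^2,\qquad c=\frac U{\pi^2T},\qquad M_n=\int r_n,\qquad p=cM_0 .$$

The number $p$ plays the part of the dimensionless coupling. The kernels satisfy $S_{nm}\ge0$ and

$$\frac cR\le v_0\le c,\qquad v_j\le\frac{x\,v_0}{j^2}\quad(j\ge1),\qquad v_1\ge\frac{cx}{R(1+x)} .$$

A tilde on $K$ or $S$ means that the static term $v_0$ is deleted. Let

$$K^\circ_{nm}=\frac{1-\delta_{nm}}{(n-m)^2}+\frac1{(n+m+1)^2}.$$

Its row sums are $\pi^2/3$, so $\|K^\circ+1\|<5$. For $m\ne n$, subtracting the two Lorentzians gives $S_{nm}\le cx\,\hat\omega_n\hat\omega_m/[(n-m)^2(n+m+1)^2]$. Hence, with $C$ an absolute constant,

$$\tilde K_{nm}\le cxK^\circ_{nm},\qquad\sum_m|\tilde S_{nm}|\le Ccx,\qquad\sum_m m|\tilde S_{nm}|\le Ccx\,\hat\omega_n .\tag{4}$$

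### C. Band Structure

The dispersion $\epsilon_k$ is any bounded function. Its density of states $N$ is a probability measure and may be singular. The interacting spectral weight at the Fermi level is

$$\rho(k)=-\pi^{-1}\operatorname{Im}G(k,i\pi T)=r_0(k)/\pi^2T .$$

We call a state *$D$-metallic* if at least a fraction $1/D$ of $\int\rho$ comes from momenta with $|\operatorname{Im}\zeta_0|\le Dw_0$. These are the states within $D$ linewidths of the Fermi level. The condition excludes a Fermi level deep in a gap or band tail.

For a local interaction, put

$$\lambda=w_0-1,\qquad\Gamma=\pi T(1+\lambda),\qquad E=\mu-\operatorname{Re}\Sigma(i\pi T).$$

Thus $\lambda$ is the actual mass enhancement. Let $\mathcal L_\Gamma(\epsilon)=\Gamma/[\pi(\Gamma^2+\epsilon^2)]$ and $N_\Gamma=\mathcal L_\Gamma*N$. Then $p=UN_\Gamma(E)$. We measure the roughness of the density of states by

$$\beta=\frac1{N_\Gamma(E)}\int\mathcal L_\Gamma(\epsilon-E)\,\big|N(d\epsilon)-N_\Gamma(E)\,d\epsilon\big|\le2 .$$

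If $\beta\le1/2$, the window $|\epsilon-E|\le\Gamma$ holds at least a quarter of the weight, so the state is 4-metallic.

For a local interaction, a normal state exists for every $T$ and $E$. Given a local spectral measure $A$, the Matsubara sum yields

$$\Sigma(z)=\int B(d\omega)\frac\omega2\int A(d\epsilon)\left[\frac{n_B(\omega)+1-n_F(\epsilon)}{z-\epsilon-\omega}+\frac{n_B(\omega)+n_F(\epsilon)}{z-\epsilon+\omega}\right].\tag{5}$$

This is the Cauchy transform of a positive measure whose finite mass is independent of $A$. Set $\mu=E+\operatorname{Re}\Sigma(i\pi T)$. For every real $\epsilon$, the function $[z+\mu-\epsilon-\Sigma(z)]^{-1}$ is then the Cauchy transform of a probability measure. Averaging over $N$ gives a new $A$, with second moment bounded independently of the old one. The map is weakly continuous on a compact convex set, so the Schauder–Tychonoff theorem gives a fixed point.

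### D. The Fermi-Surface-Restricted Scheme

For phonons, write $\Phi_n=w_nf_n$ and define

$$\mathcal N(f)=\sum_n\hat\omega_n\int r_nf_n^2,\qquad \mathcal D(f)=\sum_n\mathcal D_n,\qquad\mathcal D_n=\frac12\iint v_0\,r_nr_n'\,(f_n-f_n')^2,$$

$$\mathcal Y(f)=\sum_{n,m}\iint r_nr_m'\,\big[\tilde K_{nm}f_nf_m'-\tilde S_{nm}f_n^2\big],\qquad\kappa=\sup_f\frac{\mathcal Y-\mathcal D}{\mathcal N}.$$

By Eq. (3), the state is unstable exactly when $\kappa\ge1$, and a transition has $\kappa=1$. Vectors supported at a single large $n$ show that $\kappa\ge0$.

Let $\kappa_0$ be the same supremum with every $r_n$ replaced by $r_0$. This is the usual anisotropic Fermi-surface theory, with $\delta(\epsilon_k-\mu)$ replaced by $\rho(k)$.

When either supremum is positive, it is attained by some $f\ge0$ with

$$\Big(\kappa\hat\omega_n+\sum_mS_{nm}r_m\Big)f_n=\sum_mK_{nm}r_mf_m .\tag{6}$$

To see this, let $W_t=r_n/(t\hat\omega_n+\sum_mS_{nm}r_m)$ for $t>0$. The operator $W_t^{1/2}KW_t^{1/2}$ is compact and has a positive kernel. Its norm is continuous and strictly decreasing in $t$, and equals 1 at $t=\kappa$. Its top eigenvector gives $f$.

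## III. RESULTS AND DISCUSSION

Fix any $x_0$ and assume $x\le x_0$. In Secs. III A–C, constants $C$ and the symbols $O(\cdot)$ and $\asymp$ depend only on $x_0$, $R$ and $D$. They are independent of the band, the filling and $U$.

### A. Phonons: Reduction to the Fermi Surface

**Theorem 1.** *Every $D$-metallic normal state satisfies*

$$|\kappa/\kappa_0-1|\le C\,(x+1/p).$$

*For a local interaction the right side may be multiplied by $\beta$. If the state is unstable, then $x+1/p\le6x$.*

For a local interaction, let $\lambda_0(T)$ be the coupling at which a constant density of states, with the same spectral shape, has its transition at $T$. Then $\kappa_0=p/\lambda_0(T)$, so at a transition

$$\lambda_0(T_c)=UN_\Gamma(E)\,\big[1+O(\beta\,\Omega^2/T_c^2)\big].\tag{7}$$

The same formula holds with $\lambda$ in place of $UN_\Gamma(E)$, as shown at the end of the proof.

Equation (7) covers three situations, with $W$ the bandwidth and $\Gamma\ll W$ in the first two.

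- Where $N$ is smooth, $\beta$ is of order $(\Gamma/W)\ln(W/\Gamma)$ at most. The standard theory is then accurate, as Ref. [1] observed.
- Within a few $\Gamma$ of a singularity $N\simeq N_0\ln(W/|\epsilon-\epsilon_v|)$, one has $N_\Gamma\simeq N_0\ln(W/\Gamma)$, while the mean deviation of $N$ stays of order $N_0$. So $\beta$ is of order $1/\ln(W/\Gamma)$. The peak acts as a flat density of states of height $N_0\ln(W/\Gamma)$, even for $\lambda$ of order one.
- For stronger singularities $\beta\le2$, and the error still vanishes at strong coupling.

The proof uses two lemmas.

**Lemma 1.** *One always has $\kappa\le5xp$ and $xp/C\le\kappa_0\le5xp$. If $|r_n-r_0|\le\delta\,n\,r_0$ for all $n$ and $k$, then $|\kappa/\kappa_0-1|\le C\delta$.*

*Proof.* Take either weight sequence, exact or restricted, and its maximizer $f$. Put $a_n^2=\int r_nf_n^2$ and $b_n=M_n^{1/2}a_n$, so that $b_n\ge\int r_nf_n$. Multiply Eq. (6) by $r_nf_n$ and integrate. The only negative entry of $\tilde S$ is $\tilde S_{nn}\ge-cx$, so

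$$\kappa\hat\omega_na_n^2+\mathcal D_n=\sum_m\iint r_nr_m'\big[\tilde K_{nm}f_nf_m'-\tilde S_{nm}f_n^2\big]\le cx\,b_n\,[(K^\circ+1)b]_n .\tag{8}$$

By Eq. (2), $\hat\omega_na_n^2\ge b_n^2/M_0$. Summing over $n$ gives the two upper bounds. The trial vector $f_n=\delta_{n0}$ gives $\kappa_0\ge\iint v_1r_0r_0'/M_0\ge xp/C$. The last claim is therefore trivial unless $\delta$ is small, which we now assume.

Let $r$ be the sequence with the larger supremum $\kappa_+$, and let $\bar r$ be the other. Then $\kappa_+\asymp xp$. Normalize the maximizer for $r$ by $\|b\|^2=M_0$. Since $M_n\le(1+\delta n)M_0$, Eq. (8) gives

$$\big\|\hat\omega_nb_n/(1+\delta n)\big\|_{\ell^2}\le C\|b\| .$$

Split $f=f^<+f^>$ at $n_1=\lfloor1/2\delta\rfloor$. Then $\|b^>\|\le C\delta\|b\|$ and $\|\hat\omega b^<\|\le C\|b\|$. For $n\le n_1$ both weights lie between $r_0/2$ and $3r_0/2$. Using Eq. (8) again for the last estimate, we obtain

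$$\sum_{n\le n_1}\hat\omega_n^2\int r_0f_n^2\le C,\qquad\mathcal N_{\bar r}(f^<)\ge1/C,\qquad\sum_{n\le n_1}n\mathcal D_n\le Cxp .\tag{9}$$

Sum the equality in Eq. (8) over $n\le n_1$. Only the terms linking $f^<$ to $f^>$ remain, so

$$(\kappa_+\mathcal N_r+\mathcal D_r-\mathcal Y_r)(f^<)\le5cx\,\|b^<\|\,\|b^>\|\le C\delta xp .$$

Now replace $r$ by $\bar r$. For $n\le n_1$ and every $m$,

$$|r_nr_m'-\bar r_n\bar r_m'|\le C\delta(n+m)\,r_0r_0' .$$

By Eqs. (4) and (9), $\mathcal N(f^<)$ changes by at most $C\delta$, and $\mathcal D(f^<)$ and $\mathcal Y(f^<)$ change by at most $C\delta xp$. So $f^<$ is a trial vector showing that the supremum for $\bar r$ is at least $\kappa_+-C\delta xp$. ∎

The hypothesis of Lemma 1 seems to fail at a narrow peak, where the bare weight changes by a factor of order one between neighboring Matsubara frequencies. Self-consistency prevents this.

**Lemma 2.** *A $D$-metallic state satisfies $|r_n-r_0|\le C\delta_0\,n\,r_0$, where $\delta_0=x+1/p$.*

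*Proof.* Equation (2) gives $|r_n-r_0|\le2nr_0$, so we may assume that $\delta_0$ is small. Equations (2)–(4) give

$$w_n\ge(1-x)\,v_0r_n,\qquad p/2R\le w_0\le1+p+Cxp\le3p .\tag{10}$$

Separate the static self-energy by putting $z_n=\zeta_n-v_0\gamma_n$. Equations (1) and (2) give

$$|z_n-z_{n-1}|\le2+Cxp\le C\delta_0p,\qquad|\zeta_n-\zeta_{n-1}|\le3p .$$

We claim that if $|\zeta_{n-1}-\zeta_0|\le w_0/2$ for all $k$, then

$$|\zeta_n-\zeta_0|\le C_1n\delta_0w_0,\tag{11}$$

with $C_1$ independent of $n$.

Under this hypothesis, $r_n\ge r_{n-1}/3\ge r_0/C$ and $w_n\le Cp$. By Eq. (10), $\psi:=\sqrt{w_0w_n}\asymp p$. Since $\gamma_n-\gamma_0=-\gamma_0\gamma_n(\zeta_n-\zeta_0)$, the function $y=(\zeta_n-\zeta_0)/\psi$ solves

$$(1+\mathcal P)y=\frac{z_n-z_0}\psi,\qquad\mathcal Py=\psi^{-1}v_0\big(e^{i\varphi}\sqrt{r_0r_n}\;y\big),$$

where $\varphi=\arg\gamma_0+\arg\gamma_n$. We bound $(1+\mathcal P)^{-1}$ in the supremum norm.

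By Cauchy–Schwarz and Eq. (10), the modulus of the kernel of $\mathcal P$ has row integrals at most $\theta=1/(1-x)$. This modulus is also at least $r_0(k')/CM_0$.

Let $d$ be the probability density proportional to $r_0$ on the set $|\operatorname{Im}\zeta_0|\le Dw_0$, and zero elsewhere. Because the state is metallic, the modulus is at least $\sigma d(k')$ for some $\sigma\in(0,1)$ with $\sigma\ge1/C$. On the support of $d$ we have $|\arg\gamma_0|\le\arctan D$ and $|\arg\gamma_n|<\pi/2$. There $\cos\varphi\ge-1+s$, with $s=1-D/\sqrt{1+D^2}>0$.

Let $\Pi y$ be the constant function $\int d\,e^{i\varphi}y$. Then $\|\Pi\|\le1$ and $\|\mathcal P-\sigma\Pi\|\le\theta-\sigma$. Also $\Pi^2=t\Pi$, where $|t|\le1$ and $\operatorname{Re}t\ge-1+s$. Expanding $\mathcal P$ about $\sigma\Pi$ gives

$$\|\mathcal P^2-\mathcal P\|\le(\theta^2-\sigma^2)+(\theta-\sigma)+\sigma|1-\sigma t|\le\theta^2+\theta-\tfrac12\sigma^2s .$$

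For small $x$ this is at most $2-\sigma^2s/4$. The identity $(2-\mathcal P)(1+\mathcal P)=2-(\mathcal P^2-\mathcal P)$ then yields $\|y\|\le C\|(1+\mathcal P)y\|\le Cn\delta_0$. This proves Eq. (11).

By induction, Eq. (11) holds for all $n\le n_2=\lfloor1/(2C_1\delta_0)\rfloor$. Since $r_n=w_n/|\zeta_n|^2$, the lemma follows for these $n$. For $n>n_2$, Eq. (2) gives $r_n\le r_{n_2}\hat\omega_n/\hat\omega_{n_2}\le Cn\delta_0r_0$, and also $r_0\le Cn\delta_0r_0$. ∎

*Proof of Theorem 1.* The two lemmas give the first claim. The last claim follows from $1\le\kappa\le5xp$.

For a local interaction, $r_n$ depends on $k$ only through $\epsilon=\epsilon_k$, and is defined for all real $\epsilon$. The passage from Eq. (11) to the conclusion of Lemma 2 used only the spectral representation, which holds for every real $\epsilon$ by Eq. (5). Moreover $\int r_n(\epsilon)\,d\epsilon=\pi^2T$ for every $n$, and $r_0(\epsilon)=\pi^2T\mathcal L_\Gamma(\epsilon-E)$. Hence

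$$|M_n-M_0|=\Big|\int(r_n-r_0)\,\big[N(d\epsilon)-N_\Gamma(E)\,d\epsilon\big]\Big|\le C\beta\delta_0\,n\,M_0 .$$

The solution of Eq. (6) is independent of $k$, so only the $M_n$ enter. Lemma 1, applied with the zone collapsed to one point, gives the factor $\beta$.

Finally, $\lambda-p=\sum_mS_{0m}(M_m-M_0)=O(\beta\delta_0xp)$ by Eq. (4). This justifies using $\lambda$ in Eq. (7). ∎

### B. Phonons: Strong Coupling and Momentum Structure

Let

$$q(u)=\sum_{n,m}K^\circ_{nm}u_nu_m-2\sum_nu_n^2\sum_{j=1}^n\frac1{j^2},\qquad g=\sup_u\frac{q(u)}{\sum_n\hat\omega_nu_n^2}.$$

This is the constant $g(2)=1.31814\ldots$ of Refs. [8,9], and $\sqrt g/2\pi=0.18273\ldots$. Define the interacting analog of $\lambda\langle\omega^2\rangle$ by

$$\eta=\iint\rho(k)\,I(k,k')\,\rho(k')\Big/\int\rho .$$

**Theorem 2.** *One has $\kappa_0=g\eta\,(2\pi T)^{-2}[1+O(x)]$. Consequently, at every $D$-metallic transition,*

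$$T_c=\frac{\sqrt{g\eta}}{2\pi}\,\big[1+O(\Omega^2/T_c^2)\big].$$

*Proof.* We use the restricted weights, and put $\hat\eta=\eta/(2\pi T)^2\ge xp/R$. For $j\ge1$,

$$v_j=\frac{I}{\pi^2T(2\pi Tj)^2}+O\Big(\frac{cx^2}{j^4}\Big),\qquad\text{and}\qquad\sum_m\tilde S_{nm}=2\sum_{j=1}^nv_j .$$

If $f$ is independent of $k$, then $\mathcal D=0$ and $\mathcal Y=M_0[\hat\eta\,q(f)+O(x^2p)\sum f_n^2]$. The supremum over such $f$ is therefore $g\hat\eta\,[1+O(x)]$.

For general $f$, let $\bar f_n$ be the $r_0$-weighted mean of $f_n$. Put $h=f-\bar f$ and $\|f\|^2=\sum_n\int r_0f_n^2$. Then $\mathcal D(f)\ge(p/R)\|h\|^2$, while Eq. (4) gives $\mathcal Y(f)\le\mathcal Y(\bar f)+Cxp\|h\|\|f\|$. Maximizing over $\|h\|$ gives

$$\mathcal Y(f)-\mathcal D(f)\le\mathcal Y(\bar f)+Cx^2p\|f\|^2 .$$

Since $\mathcal N(f)\ge\max\{\mathcal N(\bar f),\|f\|^2\}$, the first claim follows. Theorem 1 then gives the second. ∎

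At strong coupling, the band structure and the momentum structure thus affect $T_c$ through the single number $\eta$. Thermal phonons broaden the band and also make the gap isotropic.

### C. Phonons: The Optimal Filling

For a local interaction we can remove the metallic hypothesis and express the answer through the bare band alone. Let $\bar N(\Gamma)=\max_EN_\Gamma(E)$. This function is continuous and nonincreasing, and $\Gamma\bar N(\Gamma)$ is nondecreasing. Define $\Lambda(T)$ and $T_*$ by

$$\Lambda=U\bar N(\pi T\Lambda),\qquad(2\pi T_*)^2=g\langle\omega^2\rangle\Lambda(T_*).\tag{12}$$

The width $\pi T\Lambda$ solves $\Gamma/\bar N(\Gamma)=\pi TU$, so it is unique and increases with $T$. Hence $\Lambda$ is nonincreasing, $T\Lambda^2$ is nondecreasing, and $T_*$ is unique. Put $\Lambda_*=\Lambda(T_*)$.

Let $T_{\max}$ be the supremum of the temperatures at which some normal state, at any filling, is unstable.

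**Theorem 3.** *There is a constant $C$, depending only on $R$, such that for every density of states with $\Lambda_*\ge C$,*

$$|T_{\max}/T_*-1|\le C/\Lambda_* .$$

*Proof.* Put $x_2=\langle\omega^2\rangle/(2\pi T)^2$, so that $x/R\le x_2\le x$. We consider $T\ge T_*/2$, where $x\le C/\Lambda_*$ is small. With $e=(\epsilon-E)/\pi T$,

$$c\int\frac{N(d\epsilon)}{y^2+e^2}=\frac{UN_{\pi Ty}(E)}y\le\frac\Lambda y\qquad(y\ge\Lambda).\tag{13}$$

At $y=w_0$ the left side equals $p/w_0$.

Suppose that $x_2\Lambda\le1$. Equation (3) gives $w_0\ge1+(1-x_2)p$. If $p>\Lambda$, then $w_0>\Lambda$, and Eq. (13) gives the contradiction $p\le\Lambda$. Therefore

$$p\le\Lambda,\qquad w_0\ge p .\tag{14}$$

Suppose also that $xp\ge1/5$. Then $p\ge\Lambda/5R$, and $p/w_0\ge1/3$ by Eq. (10). By Eq. (13), the energies with $|e|>12\Lambda$ contribute at most $2\Lambda/12\Lambda=1/6$ to $p/w_0$. So at least half the weight has $|e|\le12\Lambda\le60Rw_0$, and the state is $60R$-metallic. Theorems 1 and 2 then give

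$$\kappa=gx_2p\,[1+O(1/\Lambda_*)].\tag{15}$$

For the upper bound, take an unstable state with $T\ge T_*$. Then $x_2\Lambda\le1/g<1$, and $xp\ge1/5$ by Lemma 1. Since $p\le\Lambda\le\Lambda_*$, Eq. (15) gives $1\le(T_*/T)^2(1+C/\Lambda_*)$.

For the lower bound, take $T^2=T_*^2(1-C_2/\Lambda_*)$. For large $\Lambda_*$ we have $x_2\Lambda\le g^{-1}(T_*/T)^{5/2}\le1$. Choose $E$ to maximize $N_{\pi T\Lambda}(E)$, and take the normal state constructed in Sec. II C.

For this $E$ the left side of Eq. (13) equals 1 at $y=\Lambda$. If $w_0<\Lambda$, we would have $p/w_0>1$, contrary to Eq. (14). So $w_0\ge\Lambda\ge\Lambda_*$, and Eq. (10) gives $p\ge\Lambda_*-C$. In particular $xp\ge1/5$. Equation (15) now gives $\kappa\ge(T_*/T)^2(1-C/\Lambda_*)$, which is at least 1 if $C_2$ is a large enough constant. ∎

Theorem 3 settles the heavy-ion limit $\Omega\to0$ at any fixed $U>0$ whenever $N$ is unbounded. The width $\Gamma_*=\pi T_*\Lambda_*$ solves

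$$\Gamma_*=\tfrac12\sqrt{g\langle\omega^2\rangle}\,\big[U\bar N(\Gamma_*)\big]^{3/2}.$$

Thus $\Gamma_*\to0$ and $\Lambda_*\to\infty$, so $T_{\max}/T_*\to1$. For a logarithmic singularity this gives

$$T_{\max}\sim\frac{\sqrt g}{2\pi}\sqrt{UN_0\langle\omega^2\rangle\ln(W/\Omega)}.\tag{16}$$

For a power law, $\bar N(\Gamma)\sim a\Gamma^{-\alpha}$ with $0<\alpha\le1$, it gives

$$T_{\max}\sim\frac1\pi\,(Ua)^{\frac1{2+3\alpha}}\Big(\frac{g\langle\omega^2\rangle}4\Big)^{\frac{1+\alpha}{2+3\alpha}}.\tag{17}$$

The isotope exponent of this law is $(1+\alpha)/(2+3\alpha)$, which lies between $2/5$ and $1/2$. A flat band has $\alpha=1$ and $a=1/\pi$, so $T_{\max}\sim0.1624\,U^{1/5}\langle\omega^2\rangle^{2/5}$. This proves the exponent found numerically in Ref. [5] and supplies the prefactor.

### D. Antiferromagnetic Spin Fluctuations

We now take the band of Ref. [1],

$$\epsilon_k=-2t_1(\cos k_x+\cos k_y+2t\cos k_x\cos k_y),\qquad|t|<\tfrac12 .$$

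It has nondegenerate saddles at $X=(\pi,0)$ and $Y=(0,\pi)$, at energy $\epsilon_v=4t_1t$, with $N_0^{-1}=2\pi^2t_1\sqrt{1-4t^2}$.

Let $V=P(k-k')L(\nu/\Omega)$. Here $L(y)$ is a fixed average of $\omega^2/(\omega^2+y^2)$ over $0<\omega\le1$. The function $P$ is smooth and has the symmetry of the square, with $0<P(0)\le P(q)\le P(Q)$ and $Q=(\pi,\pi)$. For $T=\tau\Omega$, put

$$L_j=L(2\pi\tau j),\qquad\ell_n=1+2\sum_{j=1}^nL_j,\qquad\Xi(\tau)=\Big\|\frac{L_{n-m}+L_{n+m+1}}{\sqrt{\ell_n\ell_m}}\Big\|_{\ell^2\to\ell^2},$$

and let $a_d=[P(Q)-P(0)]/[P(Q)+P(0)]$.

**Theorem 4.** *Fix $\tau$, and let $\Omega\to0$ and $\mu\to\epsilon_v$ at any relative rate. Along any family of normal states with the symmetry of the square, the top $d_{x^2-y^2}$ eigenvalue of the gap operator tends to $a_d\,\Xi(\tau)$.*

*Proof.* Constants may now depend on the band, the interaction and $\tau$. Put $s_n=v_0r_n$.

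*Concentration at the saddles.* We have $w_n\ge(1-L_1)s_n\ge cM_n/C$, so $c\int|\gamma_n|^2\le C$. By Cauchy–Schwarz, $\Sigma(k,i\omega_n)$ and its first three $k$-derivatives are $O(T\sqrt c)=O(\sqrt T)$. The renormalized band therefore tends to $\epsilon_k$ in $C^3$. By symmetry its saddles stay at $X$ and $Y$ and have equal energies. Also $|\nabla w_n|\le Cw_n$, because $|\nabla P|\le CP$.

Fix $n$ and a continuous function $\phi$. The region outside small disks around $X$ and $Y$ contributes $O(1)$ to $(\pi^2T)^{-1}\int\phi r_n$. Inside the disks, $\phi$ and the linewidth are nearly constant, and Morse coordinates give the logarithmic density of states. The Lorentzian average of $\ln|\epsilon|$ with center $E$ and width $\Gamma$ is $\ln|E+i\Gamma|$. Shrinking the disks after taking the limit, we obtain

$$\frac1{\pi^2T}\int\phi\,r_n=N_0\Big[\frac{\phi(X)+\phi(Y)}2+o(1)\Big]\ln\frac{t_1}{T|\zeta_n(X)|}.\tag{18}$$

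The logarithm diverges.

Equations (1)–(3) give $|\zeta_n-\zeta_0|\le Cnw_0$ and $w_n\ge w_0/C\hat\omega_n$. So for fixed $n$ the logarithms in Eq. (18) differ by $O(1)$. Thus $s_0\to\infty$ and $s_n/s_0\to1$, uniformly in $k$. For large $n$, Eq. (2) gives $s_{n+1}/s_n=1+O(1/n)$. Together these show that $s_{n+1}/s_n\to1$ uniformly in both $n$ and $k$.

Since $\sum_jL_j$ converges, Eq. (3) gives $w_n\ge(1-o(1))\ell_ns_n$ uniformly in $n$ and $k$. For fixed $n$ we also have $w_n/s_n\to\ell_n$, by dominated convergence with $s_m\le\hat\omega_ms_0$.

*Upper bound.* The block $|\gamma_n|v_0|\gamma_m|$ has bounded Hilbert–Schmidt norm. By Cauchy–Schwarz its operator norm is also at most

$$\sup_k(s_m/w_n)^{1/2}\,\sup_k(s_n/w_m)^{1/2}.$$

For bounded $|n-m|$ this is at most $(1+o(1))/\sqrt{\ell_n\ell_m}$. The blocks with $|n-m|>J$ contribute at most $C\sum_{j>J}L_j$ to the norm of the gap operator. That norm is therefore at most $\Xi+o(1)$.

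Let $\bar k=(k_y,k_x)$. On functions odd under $k\to\bar k$, we may replace $P(k-k')$ by $\frac12[P(k-k')-P(k-\bar k')]$. Its modulus is at most $\frac12a_d[P(k-k')+P(k-\bar k')]$. So the $d$-wave eigenvalue is at most $a_d\Xi+o(1)$.

*Lower bound.* For fixed $n$, Eq. (18) shows that the measure $|\gamma_n|^2dk/\pi^2T$ tends to $(\delta_X+\delta_Y)/\ell_n[P(0)+P(Q)]$. Take $\Phi_n=\sqrt{\ell_n}\,u_n(\cos k_x-\cos k_y)$, with $u$ finitely supported. Its Rayleigh quotient tends to

$$a_d\sum_{n,m}\frac{L_{n-m}+L_{n+m+1}}{\sqrt{\ell_n\ell_m}}\,u_nu_m\Big/\sum_nu_n^2 .$$

The supremum over $u$ is $a_d\Xi$. ∎

The limit is the infinite-coupling form of the constant-density-of-states model of Millis, Sachdev and Varma [12]. It depends neither on $t_1$ and $t$ nor on the overall strength of $P$.

As $\tau\to\infty$, $\Xi\le1+2\sum_jL_j\to1$, while $\Xi\to\infty$ as $\tau\to0$. Since $a_d<1$, the limiting problem orders at a finite value of $T/\Omega$ whenever $a_d>0$. For phonons, in contrast, $T_{\max}/\Omega$ diverges by Eq. (16).

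## IV. CONCLUSIONS

The main conclusion of Ref. [1] holds in a precise form. With a local phonon interaction, a van Hove singularity gives the same $T_c$ as a flat density of states with the same mass enhancement, up to the error in Eq. (7). The singularity is cut off at $\Gamma=\pi T_c(1+\lambda)$, which accounts for the broad maximum in $T_c$ against filling. At strong coupling, momentum structure enters only through the average $\eta$.

The conclusion also needs a qualification. At fixed bare interaction, the singularity does raise $T_c/\Omega$ without limit as $\Omega\to0$, at the rates given by Eqs. (16) and (17). For a logarithmic peak the growth is only the square root of a logarithm, and the limiting $d$-wave problem shows none.

These results have limits. The constants $C$ are not optimized, so the theorems give orders of error and exact asymptotics, but no numerical error bars for a particular material. The estimates are not uniform as $T_c/\Omega\to0$. Theorem 4 covers only a factorized interaction at an ordinary saddle point.
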